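\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\hn}{\mathcal H^n}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Tangent-Point Energies and Their Isoperimetric Problem]
{Tangent-Point Energies of Hypersurfaces\\ and Their Isoperimetric Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among closed hypersurfaces of given area in $\R^{n+1}$, round spheres are known to minimize the generalized tangent-point energy $\TP^{(p,q)}$ for a band of exponents around $p=2q$. It is shown that, in every dimension $n\ge2$, spheres fail to be even local minimizers for a set of exponents of asymptotic density one. This set includes scale-invariant and subcritical energies. The transition to local minimality is located, up to a bounded error, at $p=2q-\sqrt{8n(n+2)q/(n-1)}$. In high dimensions, bodies of constant width beat the sphere by an exponential factor when $q$ is large.
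\end{abstract}

\maketitle

\section{Introduction}

Repulsive energies measure how close a curve or a surface comes to touching itself. They are double integrals with singular kernels, and their minimizers serve as optimal shapes. The first question about such an energy is an isoperimetric one: when the size is fixed, is the round shape best? For a large class of knot energies, Abrams, Cantarella, Fu, Ghomi \& Howard \cite{ACFGH} showed that it is.

The {\it tangent-point energies} go back to Gonzalez \& Maddocks \cite{GM} and make sense in all dimensions. Their self-avoidance and regularizing properties were established by Strzelecki \& von der Mosel \cite{SM}. Blatt \& Reiter \cite{BR} decoupled the two exponents in the definition and obtained a two-parameter family. This paper concerns the isoperimetric question for that family.

\vspace{5pt}
\noindent
{\bf The Energies.}
Let $M\subset\R^{n+1}$ be a smooth closed embedded hypersurface with outer unit normal $\nu$ and area $A(M)=\hn(M)$. For $p,q>0$, set
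\[
\TP^{(p,q)}(M)=\int_M\int_M\frac{|(x-y)\cdot\nu(x)|^q}{|x-y|^p}\,d\hn(y)\,d\hn(x).
\]
The classical case is $p=2q$. The energy is homogeneous of degree $2n+q-p$, so minimizing it at given area amounts to minimizing the quotient
\[
\T_{p,q}(M)=\TP^{(p,q)}(M)\,A(M)^{-(2n+q-p)/n}.
\]
For $p<q+n$ the infimum of this quotient is zero, and for $p=q+n$, $q\ge1$, it is attained by the sphere; see \cite{DM}. For $p\ge2q+n$ the sphere has infinite energy. We therefore assume throughout that
\begin{equation}\label{range}
q+n<p<2q+n.
\end{equation}
The energy is scale invariant when $p=q+2n$, and is called {\it subcritical} when $q+2n<p<2q+n$.

\vspace{5pt}
\noindent
{\bf The Isoperimetric Problem.}
For curves, minimality of the circle was proved by Blatt and Volkmann in the classical case (see \cite{Vo}), and by D\"ohrer \& Dohmen \cite{DD} for a wide range of exponents. For hypersurfaces, Dohmen \& von der Mosel \cite[Theorems 1.1 and 1.2]{DM} recently proved that the sphere minimizes $\T_{p,q}$ when $p=2q$ and $q\ge n$, and also when
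\begin{equation}\label{band}
q\ge3,\qquad \max\{q+n,\,2q-4\}\le p\le 2q+n-3.
\end{equation}
Their theorems leave the following question open.

\vspace{5pt}
\noindent
{\bf The Tangent-Point Isoperimetric Problem.}
{\it Does the round sphere minimize $\T_{p,q}$ throughout the range \eqref{range}? Does it at least minimize all the scale-invariant and subcritical energies?}
\vspace{5pt}

We answer both questions in the negative in every dimension $n\ge2$. Put
\begin{equation}\label{par}
\gamma=p-q-n,\qquad s=2q+2n-p,\qquad \kappa=\frac{n(n+2)}{n-1},
\end{equation}
and
\[
p_*(q)=2q+2n-\sqrt{8\kappa q}.
\]
For surfaces in $\R^3$ this is $p_*(q)=2q+4-8\sqrt q$.

\begin{theo}\label{A}
Suppose $n\ge2$, the exponents satisfy \eqref{range}, and
\begin{equation}\label{cond}
s\ge\kappa\Big(11+\frac{32}\gamma+\frac{8\gamma}s\Big).
\end{equation}
Then, for all sufficiently small $\varepsilon\ne0$, the analytic convex hypersurface
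\[
M=\Big\{\frac{u}{1+\varepsilon u_1u_2u_3}:u\in S^n\Big\}
\]
satisfies $\T_{p,q}(M)<\T_{p,q}(S^n)$. Condition \eqref{cond} holds for each fixed $\gamma>0$ once $q$ is large, and it holds whenever
\begin{equation}\label{bad}
q+n+2\le p\le p_*(q)-27\kappa .
\end{equation}
\end{theo}

The pairs $(p,q)$ satisfying \eqref{range} with $q\le L$ fill a region of area $L^2/2$. By Theorem \ref{A}, those for which the sphere is a minimizer lie in a subset of area $O(L^{3/2})$.

The function $p_*$ is the true threshold for local minimality, up to a bounded error.

\begin{theo}\label{B}
Suppose $n\ge2$ and
\[
p_*(q)+75\kappa\le p<2q+n.
\]
Then $\T_{p,q}(M)>\T_{p,q}(S^n)$ for each smooth hypersurface $M$ that is sufficiently $C^2$-close to $S^n$ and is not a round sphere.
\end{theo}

There is a geometric reason for the failure. For large $q$ the energy sees mainly the chords that are almost normal to $M$. Along its normal chords, a body of constant width looks exactly like a ball. When $n\ge2$, however, it has less surface area than the ball.

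\begin{theo}\label{C}
Suppose $\gamma>0$ is fixed, and $K\subset\R^{n+1}$ is a convex body of constant width $2$ whose boundary is smooth and positively curved. Then
\[
\lim_{q\to\infty}\frac{\T_{q+n+\gamma,\,q}(\partial K)}{\T_{q+n+\gamma,\,q}(S^n)}
=\Big(\frac{A(\partial K)}{A(S^n)}\Big)^{\gamma/n}.
\]
If $n\ge2$ and $K$ is not a ball, the limit is less than $1$.
\end{theo}

By Barbier's theorem the limit equals $1$ when $n=1$, so this obstruction does not arise for plane curves. In high dimensions the limit can be exponentially small in the scale-invariant case; see Corollary \ref{exp}.

Theorems \ref{A} and \ref{B} rest on an exact formula for the second variation. Expanding a functional about the sphere in spherical harmonics is Fuglede's method \cite{Fu}, which was applied to nonlocal energies in \cite{FFMMM}. That the circle stops maximizing mean powers of chord lengths at large exponents was found in \cite{ACFGH}, and was studied through the second variation in \cite{EFH}. The main work here lies in estimating the eigenvalues uniformly in the degree and in both exponents. We do this by restricting harmonics to great circles.

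We do not determine all the exponents for which the sphere is a global minimizer. In particular, the following question remains: {\it Is the sphere a global minimizer throughout the range of Theorem \ref{B}?}

\section{Preliminaries}

From now on $n\ge2$. In the notation \eqref{par}, condition \eqref{range} says that $\gamma>0$ and $s>n$. We have
\begin{equation}\label{rel}
q=\gamma+s-n,\qquad p=2\gamma+s,
\end{equation}
and the energy is homogeneous of degree $s-q$. Since $\kappa=n+3+3/(n-1)$, we have $\kappa>n+3$ and $\kappa>7$.

We write $du$ for the uniform probability measure on $S^n$, $\|\cdot\|$ for the norm of $L^2(du)$, and $\nabla$ for the spherical gradient.

\vspace{5pt}
\noindent$\bullet$ {\bf Pairs of Points on the Sphere.}
For $u,v\in S^n$, write
\[
t=\cos\theta=u\cdot v,\qquad z=\frac{1+t}2,\qquad \theta\in[0,\pi].
\]
For a function $F$ on $S^n\times S^n$, let $[F]$ be its rotation-invariant average over the pairs with a given value of $t$. Let $\E$ denote integration against the probability measure proportional to $(1-t)^{q-p/2}\,du\,dv$. Then $\E F=\E[F]$.

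Under this measure, the density of $t$ is proportional to $(1-t)^{(s-n)/2-1}(1+t)^{n/2-1}$. So $z$ has a beta distribution, and its moments $Z_j=\E z^j$ are
\begin{equation}\label{mom}
Z_1=\frac ns,\qquad Z_2=\frac{n(n+2)}{s(s+2)},\qquad Z_3=\frac{n+4}{s+4}\,Z_2 .
\end{equation}

\vspace{5pt}
\noindent$\bullet$ {\bf Spherical Harmonics and Great Circles.}
A general reference is Groemer \cite{Gr}. Let $\varphi$ be a spherical harmonic of degree $l$ with $\|\varphi\|=1$. Then $\|\nabla\varphi\|^2=\Lambda_l=l(l+n-1)$. The Funk-Hecke formula gives
\[
[\varphi(u)\varphi(v)]=P_l(t),
\]
where $P_l$ is the Gegenbauer polynomial normalized by $P_l(1)=1$. It satisfies $P_l'(1)=\Lambda_l/n$, and
\begin{equation}\label{P3}
P_1(t)=t,\qquad P_3(t)=t+\frac{n+3}n\,t(t^2-1).
\end{equation}

Let $(u,w)$ be a uniformly distributed orthonormal pair, and let
\[
f(\theta)=\varphi(u\cos\theta+w\sin\theta).
\]
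This is a stationary random trigonometric polynomial with covariance $P_l(\cos\theta)$. For $v=u\cos\theta+w\sin\theta$ we have $\nabla\varphi(u)\cdot v=f'(0)\sin\theta$. Differentiating the covariance therefore gives
\begin{equation}\label{cov}
\begin{gathered}
{}[\varphi(u)\,\nabla\varphi(u)\cdot v]=0,\qquad
[\varphi(v)\,\nabla\varphi(u)\cdot v]=(1-t^2)P_l'(t),\\
[(\nabla\varphi(u)\cdot v)^2]=\frac{\Lambda_l}n(1-t^2).
\end{gathered}
\end{equation}
A covariance has nonnegative Fourier coefficients, and $f(\theta+\pi)=(-1)^lf(\theta)$. Hence
\begin{equation}\label{four}
P_l(\cos\theta)=\sum_{j}\pi_j\cos j\theta,\qquad \pi_j\ge0,\qquad
\sum_j\pi_j=1,\qquad\sum_j\pi_jj^2=\frac{\Lambda_l}n,
\end{equation}
where the sums run over $0\le j\le l$ with $j\equiv l\pmod 2$. Since $1-\cos j\theta\le j^2(1-\cos\theta)$, it follows that
\begin{equation}\label{Pb}
|P_l(t)|\le1,\qquad 1-P_l(t)\le\frac{\Lambda_l}n(1-t).
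\end{equation}

\vspace{5pt}
\noindent$\bullet$ {\bf Bodies of Constant Width.}
The following facts can be found in Schneider \cite{Sc}. A convex body $K$ has constant width $2$ if its support function satisfies $h_K(u)+h_K(-u)=2$. If $\partial K$ is smooth and $x\in\partial K$, then $x-2\nu(x)$ is the boundary point with outer normal $-\nu(x)$. The inequality between surface area and mean width gives $A(\partial K)\le A(S^n)$. Since $n\ge2$, equality holds only for balls.

Every such $K$ is a limit of bodies of constant width $2$ with smooth, positively curved boundaries. To obtain them, average $h_K$ over rotations near the identity with a smooth weight, and then take a Minkowski convex combination with the unit ball.

\section{The Second Variation Formula}

For a smooth function $\varphi$ on $S^n$ with small $C^2$ norm, let
\[
g=1+\varphi,\qquad J=\big(1+|\nabla\varphi|^2/g^2\big)^{1/2},\qquad
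M_\varphi=\{u/g(u):u\in S^n\}.
\]
For $u\ne v$, define
\[
b(u,v)=\frac{\varphi(v)-t\varphi(u)-\nabla\varphi(u)\cdot v}{1-t},\qquad
e(u,v)=\frac{\varphi(v)-\varphi(u)}{|u-v|}.
\]
Both are bounded by a constant times $\|\varphi\|_{C^2}$. For $b$, this follows by applying
\[
f(\theta)-f(0)\cos\theta-f'(0)\sin\theta=\int_0^\theta\sin(\theta-\tau)\,(f''+f)(\tau)\,d\tau
\]
to the restriction $f$ of $\varphi$ to a great circle through $u$ and $v$.

\begin{lemm}\label{exact}
If $\|\varphi\|_{C^2}$ is small, then
\begin{align}
\frac{\TP^{(p,q)}(M_\varphi)}{\TP^{(p,q)}(S^n)}
&=\E\bigg(\frac{(1+b)^q\,J(u)^{1-q}J(v)}{(g(u)g(v))^{s/2}}
\Big(1+\frac{e^2}{g(u)g(v)}\Big)^{-p/2}\bigg),\label{TPex}\\
\frac{A(M_\varphi)}{A(S^n)}&=\int_{S^n}g^{-n}J\,du.\label{Aex}
\end{align}
\end{lemm}

\begin{proof}
Let $x=u/g(u)$ and $y=v/g(v)$. The map $u\mapsto x$ has Jacobian $g^{-n}J$, which gives \eqref{Aex}. The outer unit normal at $x$ is $(gu+\nabla\varphi)/(gJ)$, evaluated at $u$. Thus
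\[
(x-y)\cdot\nu(x)=\frac{g(v)-tg(u)-\nabla\varphi(u)\cdot v}{g(u)g(v)J(u)}
=\frac{(1-t)(1+b)}{g(u)g(v)J(u)},
\]
while
\[
|x-y|^2=\frac{2(1-t)}{g(u)g(v)}\Big(1+\frac{e^2}{g(u)g(v)}\Big).
\]
Insert these in the definition of the energy. The total power of $g(u)g(v)$ is $-q+p/2-n=-s/2$, and \eqref{TPex} follows.
\end{proof}

For $l\ge1$, set $\lambda_l=\Lambda_l-n$ and define the following functions of $t$:
\begin{equation}\label{BXR}
\begin{gathered}
R_l=P_l-t,\qquad X_l=1+P_l-(1+t)P_l',\\
B_l=\frac{1+t^2+\frac{\Lambda_l}n(1-t^2)-2tP_l-2(1-t^2)P_l'}{(1-t)^2}.
\end{gathered}
\end{equation}
All three vanish when $l=1$. If $\varphi$ is a harmonic of degree $l$ with $\|\varphi\|=1$, then \eqref{cov} gives
\begin{equation}\label{avg}
[b^2]=B_l,\qquad [b\,(\varphi(u)+\varphi(v))]=X_l,\qquad [e^2]=\frac{1-P_l}{1-t}.
\end{equation}
For a general smooth $\varphi$, let $\varphi_l$ denote its component of degree $l$, and put
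\[
\|\varphi\|_*^2=\E b^2+\|\nabla\varphi\|^2+\|\varphi\|^2 .
\]

\begin{theo}\label{second}
For fixed $n,p,q$, as $\|\varphi\|_{C^2}\to0$,
\[
\frac{\T_{p,q}(M_\varphi)}{\T_{p,q}(S^n)}
=1+\sum_{l\ge2}Q_l\|\varphi_l\|^2+O\big(\|\varphi\|_{C^2}\|\varphi\|_*^2\big),
\]
where
\begin{multline}\label{Q}
Q_l=\frac{q(q-1)}2\,\E B_l-\frac{qs}2\,\E X_l+\frac{s^2}4\,\E R_l
+\frac p2\,\E\frac{R_l}{1-t}\\
-\frac{\lambda_l}{2n}\big((n-1)q+s-2n\big).
\end{multline}
\end{theo}

\begin{proof}
The harmonic expansion of a smooth function converges in $C^2$. The harmonics of different degrees form inequivalent irreducible representations of $O(n+1)$. Hence every $O(n+1)$-invariant quadratic form that is continuous on $C^2$ has the form $\sum c_l\|\varphi_l\|^2$. This applies to $\|\varphi\|_*^2$ and to $\E e^2$. In particular, \eqref{avg} and \eqref{Pb} give $\E e^2\le\|\nabla\varphi\|^2/n$.

The integrands in Lemma \ref{exact} are smooth functions, near the origin, of the variables
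\[
b,\quad e,\quad\varphi(u),\quad\varphi(v),\quad\nabla\varphi(u),\quad\nabla\varphi(v).
\]
Each variable is uniformly $O(\|\varphi\|_{C^2})$ and has mean square $O(\|\varphi\|_*^2)$. By Taylor's formula, the quotient in the theorem is the sum of $1$, a linear form, a quadratic form, and a remainder of the stated size. Both forms are $O(n+1)$-invariant, and both vanish on constants because $\T_{p,q}$ is dilation invariant. So the linear form is zero. It remains to evaluate the quadratic form at a harmonic $\varphi$ of degree $l\ge1$ with $\|\varphi\|=1$.

Write $\Sigma=\varphi(u)+\varphi(v)$. The linear terms in \eqref{TPex} and \eqref{Aex} have mean zero. The quadratic term of the integrand in \eqref{TPex} is
\begin{multline*}
\frac{q(q-1)}2b^2-\frac{qs}2\,b\,\Sigma+\frac{s^2}8\Sigma^2
+\frac s4\big(\varphi(u)^2+\varphi(v)^2\big)\\
+\frac{1-q}2|\nabla\varphi(u)|^2+\frac12|\nabla\varphi(v)|^2-\frac p2e^2 .
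\end{multline*}
The quadratic term of \eqref{Aex} is $(n(n+1)+\Lambda_l)/2$. By \eqref{avg}, the value of the form is
\begin{multline*}
\E\Big(\frac{q(q-1)}2B_l-\frac{qs}2X_l+\frac{s^2}4(1+P_l)-\frac p2\,\frac{1-P_l}{1-t}\Big)\\
+\frac s2+\frac{2-q}2\Lambda_l-\frac{s-q}{2n}\big(n(n+1)+\Lambda_l\big).
\end{multline*}
For $l=1$, since $\E(1+t)=2n/s$, this equals
\[
\frac12\big(sn-p+s+(2-q)n-(s-q)(n+2)\big)=\frac12(2q+2n-p-s)=0.
\]
Subtracting the expression for $l=1$ from the expression for general $l$ gives \eqref{Q}.
\end{proof}

\section{Solution to the Tangent-Point Isoperimetric Problem}

In this section we compute the eigenvalue of degree three and prove Theorem \ref{A}.

\begin{lemm}\label{three}
With $r=s-n$,
\begin{multline}\label{Q3}
Q_3=\frac{(n+2)(n+3)\gamma}{s}\bigg(\frac{8\gamma}{s+2}+\frac{32\,r(r-1)}{\gamma(s+2)(s+4)}\\
+10+\frac2{n+2}-\frac{8(ns+8n+16)}{(s+2)(s+4)}-\frac s\kappa\bigg).
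\end{multline}
\end{lemm}

\begin{proof}
Let $k=(n+3)/n$, so that $\lambda_3=2nk$. From \eqref{P3} and \eqref{BXR}, with $t=2z-1$,
\begin{gather*}
B_3=16kz^2,\qquad X_3=4k(3z^2-4z^3),\\
R_3=4k(z-3z^2+2z^3),\qquad \frac{R_3}{1-t}=2k(z-2z^2).
\end{gather*}
Thus \eqref{Q} becomes
\begin{multline*}
Q_3/k=8q(q-1)Z_2-2qs(3Z_2-4Z_3)+s^2(Z_1-3Z_2+2Z_3)\\
+p(Z_1-2Z_2)-(n-1)q-s+2n.
\end{multline*}
Substitute $q=\gamma+r$ and $p=2\gamma+s$, and regard $Q_3/(kZ_2)$ as a quadratic polynomial in $\gamma$. By \eqref{mom},
\[
\frac{Z_1}{Z_2}=\frac{s+2}{n+2},\qquad \frac{Z_3}{Z_2}=1-\frac r{s+4},\qquad
\frac{n-1}{Z_2}=\frac{s(s+2)}\kappa .
\]
The coefficient of $\gamma^2$ is $8$. The coefficient of $\gamma$ is
\begin{multline*}
16r-12+2s-\frac{8rs}{s+4}+\frac{2(s+2)}{n+2}-\frac{s(s+2)}\kappa\\
=(s+2)\Big(10+\frac2{n+2}-\frac s\kappa\Big)-\frac{8(ns+8n+16)}{s+4}.
\end{multline*}
Since
\[
(s^2+s)Z_1-(n-1)r-s+2n=n(n+2)=s(s+2)Z_2,
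\]
the constant term is
\[
8r(r-1)+2rs-\frac{8r^2s+2rs^2}{s+4}=\frac{32\,r(r-1)}{s+4}.
\]
Multiplying by $kZ_2=(n+2)(n+3)/(s(s+2))$ gives \eqref{Q3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Since $0<r<s$, the expression in large parentheses in \eqref{Q3} is strictly less than
\[
\frac{8\gamma}s+\frac{32}\gamma+11-\frac s\kappa .
\]
So \eqref{cond} implies $Q_3<0$. As $n+1\ge3$, the function $\psi(u)=u_1u_2u_3$ is a spherical harmonic of degree three. Theorem \ref{second} gives
\[
\frac{\T_{p,q}(M_{\varepsilon\psi})}{\T_{p,q}(S^n)}=1+Q_3\|\psi\|^2\varepsilon^2+O(|\varepsilon|^3)<1
\]
for small $\varepsilon\ne0$. For such $\varepsilon$ the hypersurface is positively curved, and hence convex.

If $\gamma$ is fixed, then $s=q+n-\gamma\to\infty$ as $q\to\infty$, so \eqref{cond} eventually holds. Finally, \eqref{bad} says that $\gamma\ge2$ and $s\ge\sqrt{8\kappa q}+27\kappa$. Since $\gamma<q$, we then have
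\[
\kappa\Big(11+\frac{32}\gamma+\frac{8\gamma}s\Big)\le27\kappa+\frac{8\kappa q}s
\le27\kappa+\sqrt{8\kappa q}\le s. \qedhere
\]
\end{proof}

\begin{rema}
{\bf(a)} For the scale-invariant energies of surfaces in $\R^3$ we have $n=\gamma=2$ and $s=q$, and \eqref{Q3} reads
\[
Q_3=-\frac{5\,(q^3-206q^2+144q+96)}{q(q+2)(q+4)}.
\]
So the round sphere does not minimize $\TP^{(q+4,q)}$ for any $q\ge206$.

{\bf(b)} In the range \eqref{band}, the sphere is also a minimizer at given enclosed volume \cite[Theorem 1.2]{DM}. This too fails whenever $p\ge q+2n$ and \eqref{cond} holds. Indeed, scale the hypersurface of Theorem \ref{A} to have the area of $S^n$. By the isoperimetric inequality it must then be enlarged to enclose the volume of the unit ball. Since $2n+q-p\le0$, enlarging it does not increase the energy.
\end{rema}

\section{Estimates for Harmonics of Arbitrary Degree}

To prove Theorem \ref{B}, we must show that no degree becomes unstable much before degree three does. The first estimate below is asymptotically an equality for $l=3$ as $t\to-1$. This is why the two thresholds match.

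\begin{lemm}\label{point}
If $l\ge2$ and $-1<t<1$, then
\begin{gather}
B_l\ge\frac{2\lambda_l}n\,\frac{(1+t)^2}{9+8t},\label{e1}\\
X_l\le12B_l,\label{e2}\\
R_l\ge-(1+t),\qquad \frac{R_l}{1-t}\ge-\frac{\lambda_l}n(1+t).\label{e3}
\end{gather}
\end{lemm}

\begin{proof}
For integers $j\ge0$, let
\[
N_j=(\cos j\theta-\cos\theta)^2+(\sin j\theta-j\sin\theta)^2,\qquad
x_j=(j^2-1)(1-t^2).
\]
By \eqref{four} and \eqref{BXR},
\begin{equation}\label{mix}
(1-t)^2B_l=\sum_j\pi_jN_j,\qquad \frac{\lambda_l}n(1-t^2)=\sum_j\pi_jx_j .
\end{equation}
The number $N_j$ is the squared distance in the plane between a unit vector and a vector of length $\sqrt{1+x_j}$. Hence, for $j\ge2$,
\begin{equation}\label{tri}
N_j\ge\big(\sqrt{1+x_j}-1\big)^2\ge\frac{x_j^2}{4+2x_j}.
\end{equation}

We claim that, for all $j\ge0$,
\begin{equation}\label{claim}
N_j\ge\frac{2(1-t^2)}{9+8t}\,x_j .
\end{equation}
For $j=0,1$ the right side is not positive. For $j=2$ we have $N_2=(1-t)^2(5+4t)$, and the claim follows from $(5+4t)(9+8t)\ge6(1+t)^2$. For $j\ge3$ we have $x_j\ge8(1-t^2)$, so that
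\[
\frac{x_j}{4+2x_j}\ge\frac{2(1-t^2)}{1+4(1-t^2)}\ge\frac{2(1-t^2)}{9+8t},
\]
and the claim follows from \eqref{tri}. Now \eqref{mix} and \eqref{claim} give \eqref{e1}.

\vspace{3pt}
\noindent{\it Proof of \eqref{e2} for odd $l$.}
From \eqref{BXR},
\[
2(1-t)X_l=(1-t)^2B_l+2R_l-\frac{\lambda_l}n(1-t^2).
\]
For odd $j$ the numbers $(j\pm1)/2$ are integers, and therefore
\[
2|\cos j\theta-\cos\theta|=4\Big|\sin\frac{(j+1)\theta}2\,\sin\frac{(j-1)\theta}2\Big|\le x_j .
\]
Averaging with the weights $\pi_j$ gives $2R_l\le\lambda_l(1-t^2)/n$. Thus $X_l\le\frac12(1-t)B_l\le B_l$.

\vspace{3pt}
\noindent{\it Proof of \eqref{e2} for even $l$.}
We show that $N_j\ge(1-t)^2/36$ for every even $j$. This is clear for $j=0$, since $N_0=(1-t)^2$. For $j\ge2$ and $t\ge0$ it follows from \eqref{claim}. Suppose $j\ge2$ and $t<0$; it is enough to show that $N_j\ge1/9$. If $x_j\ge1$, then \eqref{tri} gives $N_j\ge1/6$. If $x_j<1$, then
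\[
1-\cos j\theta=2\sin^2\frac{j\theta}2\le\frac{j^2}2\sin^2\theta\le\frac23x_j<\frac23,
\]
so $N_j\ge(\cos j\theta-t)^2\ge1/9$.

Hence $B_l\ge1/36$ by \eqref{mix}. The Cauchy-Schwarz inequality in \eqref{avg} now gives $X_l\le2\sqrt{B_l}\le12B_l$.

\vspace{3pt}
\noindent{\it Proof of \eqref{e3}.}
By \eqref{Pb}, we have $R_l\ge-(1+t)$ and $R_l/(1-t)\ge-\lambda_l/n$. The latter gives the second inequality in \eqref{e3} when $t\ge0$. The former gives it when $t<0$, because $\lambda_l\ge n+2$.
\end{proof}

\begin{lemm}\label{coer}
Suppose $s+75\kappa\le\sqrt{8\kappa q}$. Then there is a $c=c(n,p,q)>0$ such that
\[
Q_l\ge c\,(\E B_l+\Lambda_l+1),\qquad\text{for all }l\ge2.
\]
\end{lemm}

\begin{proof}
By \eqref{e1}, the Cauchy-Schwarz inequality, and \eqref{mom},
\[
\E B_l\ge\frac{8\lambda_l}n\,\E\frac{z^2}{1+16z}
\ge\frac{8\lambda_l}n\,\frac{Z_2^2}{Z_2+16Z_3}
=\frac{8(n+2)(s+4)\,\lambda_l}{s(s+2)(s+16n+68)} .
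\]
Since $16n+68\le19\kappa$, this gives
\begin{equation}\label{EB}
\E B_l\ge\frac{n-1}{ns}\cdot\frac{8\kappa}{s+19\kappa}\,\lambda_l .
\end{equation}

Next, \eqref{e3} and $\E(1+t)=2n/s$ give
\[
\E R_l\ge-\frac{2n}s\ge-\frac{2\lambda_l}s,\qquad \E\frac{R_l}{1-t}\ge-\frac{2\lambda_l}s .
\]
The hypothesis implies $s^2\le8\kappa q$ and $q>n$, and hence $p<3q$. From \eqref{Q} and \eqref{e2},
\[
\frac{2Q_l}q\ge(q-1-12s)\,\E B_l-\Big(\frac{n-1}n+\frac{2s}q+\frac6s\Big)\lambda_l .
\]
Here $2s/q+6/s\le17\kappa/s$ and $(n-1)/n\ge1/2$. So the factor in front of $\lambda_l$ is at most $\frac{n-1}{ns}(s+34\kappa)$. Using \eqref{EB} to bound $\lambda_l$ from above, we obtain
\begin{align*}
\frac{16\kappa\,Q_l}q
&\ge\big(8\kappa(q-1-12s)-(s+19\kappa)(s+34\kappa)\big)\,\E B_l\\
&=\big(8\kappa q-s^2-149\kappa s-646\kappa^2-8\kappa\big)\,\E B_l .
\end{align*}
The factor in parentheses is positive, because $8\kappa q\ge(s+75\kappa)^2$. The lemma now follows from \eqref{EB} and $\Lambda_l+1\le2\lambda_l$.
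\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
The lower bound on $p$ is the hypothesis of Lemma \ref{coer}. That hypothesis forces $s<q$, so \eqref{range} holds.

After a similarity close to the identity, we may assume that $M$ encloses the volume of the unit ball and that the enclosed region has its centroid at the origin. Then $M=M_\varphi$, where $\varphi\ne0$, the norm $\|\varphi\|_{C^2}$ is small, and
\[
\int_{S^n}(1+\varphi)^{-n-1}\,du=1,\qquad\int_{S^n}u\,(1+\varphi)^{-n-2}\,du=0 .
\]
Expanding these identities shows that $\|\varphi_0+\varphi_1\|=O(\|\varphi\|^2)$. The harmonics of degree at most one form a finite-dimensional space, so
\[
\|\varphi_0+\varphi_1\|_*=O(\|\varphi\|_{C^2}\|\varphi\|_*).
\]
By Lemma \ref{coer}, when $\|\varphi\|_{C^2}$ is small,
\[
\sum_{l\ge2}Q_l\|\varphi_l\|^2\ge c\,\big(\|\varphi\|_*^2-\|\varphi_0+\varphi_1\|_*^2\big)\ge\frac c2\|\varphi\|_*^2 .
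\]
This exceeds the remainder in Theorem \ref{second} once $\|\varphi\|_{C^2}$ is small enough.
\end{proof}

\section{Concentration on Normal Chords}

We now leave the neighborhood of the sphere and write the energy as an integral over chords. Radial functions based at boundary points, and the classical change of variables below, are used in the same way for chord integrals in \cite[Section 4]{LXYZ}.

\begin{proof}[\bf Proof of Theorem \ref{C}]
For $x\in\partial K$, let $S_x$ be the open hemisphere of unit vectors $u$ with $u\cdot\nu(x)<0$. For $u\in S_x$, let
\begin{gather*}
\rho=\max\{\tau:x+\tau u\in K\},\qquad y=x+\rho u,\\
a=-u\cdot\nu(x),\qquad a'=u\cdot\nu(y).
\end{gather*}
The map $u\mapsto y$ is a diffeomorphism of $S_x$ onto $\partial K\setminus\{x\}$ with Jacobian $\rho^n/a'$. For $p=q+n+\gamma$, the integrand of the energy is $a^q\rho^{-n-\gamma}$. Hence
\begin{equation}\label{chord}
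\TP^{(p,q)}(\partial K)=\int_{\partial K}\int_{S_x}F(x,u)\,a^{q-\gamma-1}\,d\hn(u)\,d\hn(x),
\end{equation}
where
\[
F=\Big(\frac a\rho\Big)^{\gamma+1}\frac\rho{a'} .
\]
For the unit ball, $F$ is the constant $2^{-\gamma}$.

By Blaschke's rolling theorem (see \cite{Sc}), there are $r_0,r_1>0$ such that at each boundary point $K$ contains a tangent ball of radius $r_0$ and lies in a tangent ball of radius $r_1$. This gives $2r_0a\le\rho\le2r_1a'$, so $F$ is bounded. Moreover, $F(x,\cdot)$ is continuous. Since $K$ has constant width $2$, at $u=-\nu(x)$ we have $\rho=2$ and $a=a'=1$, and therefore $F=2^{-\gamma}$.

The total mass of $a^{q-\gamma-1}d\hn(u)$ on $S_x$ depends on neither $x$ nor $K$. After normalization, these measures converge weakly to the point mass at $-\nu(x)$ as $q\to\infty$. By \eqref{chord} and bounded convergence,
\[
\lim_{q\to\infty}\frac{\TP^{(q+n+\gamma,\,q)}(\partial K)}{\TP^{(q+n+\gamma,\,q)}(S^n)}=\frac{A(\partial K)}{A(S^n)} .
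\]
The energy has degree $n-\gamma$, so this is the stated limit. The strict inequality $A(\partial K)<A(S^n)$ for a body other than a ball was recalled in Section 2.
\end{proof}

Arman, Bondarenko, Nazarov, Prymak \& Radchenko \cite{ABNPR} proved that, for every sufficiently large $N$, there is a convex body of constant width $2$ in $\R^N$ whose volume is at most $0.9^N$ times that of the unit ball. This has the following consequence for the scale-invariant energies.

\begin{coro}\label{exp}
For each sufficiently large $n$ there is a smooth convex hypersurface $M\subset\R^{n+1}$ such that, for all sufficiently large $q$,
\[
\TP^{(q+2n,\,q)}(M)<2\,(0.9)^{n+1}\,\TP^{(q+2n,\,q)}(S^n).
\]
\end{coro}

\begin{proof}
Let $K$ be such a body with $N=n+1$. By Jung's theorem we may translate $K$ so that $h_K\le\sqrt2$. Constant width then gives $h_K\ge2-\sqrt2$. Writing $V$ for volume, we get
\[
(2-\sqrt2)\,A(\partial K)\le\int_{\partial K}x\cdot\nu(x)\,d\hn(x)=(n+1)V(K)\le(0.9)^{n+1}A(S^n).
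\]
Thus $A(\partial K)<2(0.9)^{n+1}A(S^n)$. Surface area is continuous on convex bodies, so this inequality persists for a nearby body of constant width $2$ with smooth, positively curved boundary. Apply Theorem \ref{C} to that body with $\gamma=n$.
\end{proof}

\end{document}
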